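\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RePt}{\mathrm{Re}\,}
\newcommand{\ImPt}{\mathrm{Im}\,}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\EB}{\mathrm{B}}

\begin{document}

\title[A short proof of Liu's norm estimates]{A short proof of Liu's norm estimates for the Bergman and Cauchy-Szeg\"o projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.~Liu's two-sided estimate for the $L^p$ norm of the Bergman projection on the Siegel upper half-space. The lower bound, previously derived from hypergeometric identities on the unit ball, comes from the mean value property and one rotation of the path in Euler's beta integral. We also reprove his formula for the norms of the associated positive operators and his lower bound for the Cauchy-Szeg\"o projection.
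\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 0$, and write a point of $\bbC^{n+1}$ as $z=(z',z_{n+1})$ with $z'\in\bbC^n$. The Siegel upper half-space is
\[
\calU^n:=\{z\in\bbC^{n+1}:\ImPt z_{n+1}>|z'|^2\}.
\]
We give it Lebesgue measure $dV$, and denote by $\|\cdot\|_p$ and $\|\cdot\|_{p\to p}$ the norms of functions and of operators on $L^p(\calU^n)$. Throughout, $1/p+1/q=1$ and
\[
N:=n+2,\qquad \rho(z,w):=\frac i2(\overline{w}_{n+1}-z_{n+1})-z'\cdot\overline{w'}.
\]
The Bergman projection maps $L^2(\calU^n)$ orthogonally onto its subspace of holomorphic functions. It is given by (see \cite{Gin64})
\[
(P_{\calU^n}f)(z)=\int_{\calU^n}K_{\calU^n}(z,w)f(w)\,dV(w),\qquad
K_{\calU^n}(z,w)=\frac{(n+1)!}{4\pi^{n+1}}\,\rho(z,w)^{-N}.
\]
Our main purpose is to simplify the proof of the following theorem.

\begin{thm}[Liu \cite{Liu17}]\label{thm:bergman}
If $1<p<\infty$, then
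\begin{equation}\label{eqn:main}
\frac{\Gamma(\frac{n+2}{p})\Gamma(\frac{n+2}{q})}{\Gamma^2(\frac{n+2}{2})}
~\leq~\|P_{\calU^n}\|_{p\to p}~\leq~
\frac{(n+1)!}{\Gamma^2(\frac{n+2}{2})}\,\frac{\pi}{\sin\frac{\pi}{p}}.
\end{equation}
\end{thm}

Earlier estimates, on the disk and the ball, are due to Zhu \cite{Zhu06}, Dostani\'c \cite{Dos08} and Liu \cite{Liu15}. The difficult half of \eqref{eqn:main} is the lower bound. In \cite{Liu17}, the projection of a test function is computed from a hypergeometric series identity of \cite{Liu15}, by analytic continuation and the Cayley transform. The formulas of Euler and Gauss then give a main term, and a Lipschitz estimate for ${}_2F_1$ controls the remainder. This is done for $p>2$, and duality covers $p<2$. The weighted analogue on the disk, due to Liu, Per\"al\"a and Zhou \cite{LPZ18}, rests on a similar decomposition and a Hausdorff-Young inequality.

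None of these tools is needed here. We test the projection on the function equal to
\begin{equation}\label{eqn:test}
r^{-N/p}e^{-iN\theta/q}\quad\text{for }1<r<R,\qquad\text{where } -iw_{n+1}=re^{i\theta},
\end{equation}
and to zero elsewhere. Each ray $\theta=\mathrm{const}$ contributes a truncated beta integral to the projection, and by Cauchy's theorem all rays contribute asymptotically the same amount.

The upper bound is the case $\alpha=0$ of a result on the positive operators
\[
(T_\alpha f)(z):=\frac{(n+1)!}{4\pi^{n+1}}\int_{\calU^n}
\frac{\rho(w,w)^\alpha}{|\rho(z,w)|^{N+\alpha}}\,f(w)\,dV(w).
\]

\begin{thm}[Liu \cite{Liu17}]\label{thm:positive}
Suppose that $1\leq p<\infty$ and $p(1+\alpha)>1$. Then
\begin{equation}\label{eqn:M}
\|T_\alpha\|_{p\to p}=M:=\frac{(n+1)!\,\Gamma(1+\alpha-\frac1p)\Gamma(\frac1p)}{\Gamma^2(\frac{n+2+\alpha}{2})}.
\end{equation}
\end{thm}

For $\|T_\alpha\|_{p\to p}\leq M$ we keep Liu's argument, which is Schur's test in the manner of Forelli and Rudin \cite{FR74}. For the reverse inequality, scaling and Fatou's lemma replace the hypergeometric functions and the two cases of \cite{Liu17}. Related exact norms are computed in \cite{Dos10,ZFL21}.

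The Berezin transform $B_{\calU^n}$ is the adjoint of $T_N$, so Theorem \ref{thm:positive}, with $q$ in place of $p$, gives its norm.

\begin{cor}[Liu \cite{Liu17}]
For $1<p\leq\infty$,
\[
\|B_{\calU^n}\|_{p\to p}=\frac{\Gamma(n+2+\frac1p)\Gamma(1-\frac1p)}{(n+1)!}.
\]
\end{cor}

Finally, give the boundary $b\calU^n=\{(u',y+i|u'|^2):u'\in\bbC^n,\ y\in\bbR\}$ the measure $d\beta=du'\,dy$, and put $\bfi=(0',i)$. A holomorphic function $f$ on $\calU^n$ belongs to the Hardy space $H^p$ if
\[
\|f\|_{H^p}^p:=\sup_{h>0}\int_{b\calU^n}|f(u+h\bfi)|^p\,d\beta(u)<\infty.
\]
The Cauchy-Szeg\"o projection is (see \cite[Chapter XII]{Ste93})
\[
(C_{\calU^n}f)(z)=\int_{b\calU^n}S_{\calU^n}(z,u)f(u)\,d\beta(u),\qquad
S_{\calU^n}(z,u)=\frac{n!}{4\pi^{n+1}}\,\rho(z,u)^{-n-1}.
\]

\begin{thm}[Liu \cite{Liu17}]\label{thm:szego}
If $1<p<\infty$, then
\[
\|C_{\calU^n}\|_{L^p(b\calU^n)\to H^p}~\geq~
\frac{\Gamma(\frac{n+1}{p})\Gamma(\frac{n+1}{q})}{\Gamma^2(\frac{n+1}{2})}.
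\]
\end{thm}

For $n\geq1$ this is obtained by combining Theorem \ref{thm:bergman} with a comparison of the two projections.

\begin{thm}[Liu \cite{Liu17}]\label{thm:compare}
If $n\geq1$ and $1<p<\infty$, then
\[
\|C_{\calU^n}\|_{L^p(b\calU^n)\to H^p}~\geq~\|P_{\calU^{n-1}}\|_{p\to p}.
\]
\end{thm}

Several ingredients of our proofs have appeared before. Up to a constant, the homogeneous function in \eqref{eqn:test} is the leading term at infinity of Liu's test function at the limiting value of its parameter. The simplification comes from truncating this term and integrating along rays. Truncated powers are the classical test functions for Hilbert's inequality \cite[Chapter IX]{HLP52}, and Pott and Reguera \cite[Section 5]{PR12} used them to show that their weighted bounds for the Bergman projection have the right order. Separation of the half-plane projection in polar coordinates is familiar in $L^2$ from the work of Vasilevski \cite{Vas08}. Integrating out unused variables goes back to Forelli \cite{For74} and is also used in \cite{Liu17}.

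Section 2 fixes coordinates, and Section 3 contains two lemmas. Theorems \ref{thm:positive} and \ref{thm:bergman} are proved in Sections 4 and 5, and the Cauchy-Szeg\"o projection is treated in Section 6. Theorem \ref{thm:bergman} does not depend on Section 4.2 or Section 6.

\section{Preliminaries}

\subsection{Coordinates}

For $z,w\in\calU^n$ we always write
\[
z=(z',x+i(s+|z'|^2)),\qquad w=(w',y+i(t+|w'|^2)),
\]
with $x,y\in\bbR$. Thus $s=\rho(z,z)>0$, $t=\rho(w,w)>0$ and $dV(w)=dw'\,dy\,dt$. (When $n=0$, the space $\bbC^n$ is a point of mass one.) Expanding the definition of $\rho$ gives
\begin{equation}\label{eqn:rho}
2\rho(z,w)=s+t+|w'-z'|^2+i\bigl(y-x-2\,\ImPt(z'\cdot\overline{w'})\bigr).
\end{equation}
In particular $\RePt\rho(z,w)\geq s/2$, and this remains true for $w\in b\calU^n$.

For fixed $z$, introduce variables $(v,\eta,\tau)\in\bbC^n\times\bbR\times(0,\infty)$ by
\begin{equation}\label{eqn:subst}
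w'=z'+\sqrt{s}\,v,\qquad y=x+2\sqrt{s}\,\ImPt(z'\cdot\overline v)+s\eta,\qquad t=s\tau.
\end{equation}
Then
\begin{equation}\label{eqn:scaled}
2\rho(z,w)=s\,(1+\tau+|v|^2+i\eta),\qquad dV(w)=s^N\,dv\,d\eta\,d\tau.
\end{equation}

\subsection{Beta integrals}

Complex powers take their principal values. We use the classical formulas of Euler and Wallis:
\begin{align}
\EB(a,b):=\int_0^\infty\frac{u^{b-1}\,du}{(1+u)^{a+b}}&=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)},&& a,b>0,\label{eqn:beta}\\
\int_{-\pi/2}^{\pi/2}\cos^m\theta\,d\theta&=\frac{\pi\,\Gamma(m+1)}{2^m\,\Gamma^2(\frac{m+2}{2})},&& m>-1.\label{eqn:wallis}
\end{align}

\section{Technical lemmas}

\subsection{An integral along a ray}

For $a,b>0$, $R>1$, $\RePt\zeta>0$ and $|\theta|\leq\pi/2$, set
\[
I_R(\zeta,\theta):=\int_1^R\frac{r^be^{-ib\theta}}{(\zeta+re^{-i\theta})^{a+b}}\,\frac{dr}{r}.
\]

\begin{lem}\label{lem:ray}
For every $\epsilon>0$ there is $L\geq2$, depending only on $a$, $b$ and $\epsilon$, such that
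\[
|\zeta^aI_R(\zeta,\theta)-\EB(a,b)|\leq\epsilon\qquad\text{whenever } L<|\zeta|<R/L.
\]
\end{lem}

\begin{proof}
Substitute $u=re^{-i\theta}/\zeta$. Both $\zeta$ and $\zeta+re^{-i\theta}$ lie in the open right half-plane and $|\theta|\leq\pi/2$, so the principal powers factor, and
\[
\zeta^aI_R(\zeta,\theta)=\int_\ell\frac{u^{b-1}\,du}{(1+u)^{a+b}}.
\]
Here $\ell$ is the radial segment of argument $-\theta-\arg\zeta\in(-\pi,\pi)$ that runs from modulus $r_0=1/|\zeta|<1/L$ to modulus $r_1=R/|\zeta|>L$. The integrand is holomorphic on $\bbC\setminus(-\infty,0]$, so we may replace $\ell$ by $[r_0,r_1]$ and two circular arcs. Since $|1+u|\geq\frac12\max\{1,|u|\}$ on the arcs, they contribute at most $2^{a+b}\pi(L^{-b}+L^{-a})$. The integral over $[r_0,r_1]$ differs from $\EB(a,b)$ by at most $L^{-b}/b+L^{-a}/a$. Both errors tend to $0$ as $L\to\infty$.
\end{proof}

\subsection{An integral of the modulus of the kernel}

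The next formula also appears in \cite[Section 3.3]{Liu17}. We prove it directly.

\begin{lem}\label{lem:modulus}
If $\gamma>-1$, $\kappa>0$ and $z\in\calU^n$, then
\[
\int_{\calU^n}\frac{t^\gamma\,dV(w)}{|\rho(z,w)|^{N+\gamma+\kappa}}
=\frac{4\pi^{n+1}\Gamma(1+\gamma)\Gamma(\kappa)}{\Gamma^2(\frac{N+\gamma+\kappa}{2})}\,s^{-\kappa}.
\]
\end{lem}

\begin{proof}
Put $m=n+\gamma+\kappa$ and $c=1+\tau+|v|^2$. By \eqref{eqn:scaled}, the left side is $s^{-\kappa}$ times the integral of $\tau^\gamma\,2^{m+2}|c+i\eta|^{-m-2}$ in $(v,\eta,\tau)$. Setting $\eta=c\tan\theta$ and using \eqref{eqn:wallis}, we get
\[
\int_{\bbR}\frac{2^{m+2}\,d\eta}{|c+i\eta|^{m+2}}
=\frac{4\pi}{\Gamma^2(\frac{m+2}{2})}\,\frac{\Gamma(m+1)}{c^{m+1}}
=\frac{4\pi}{\Gamma^2(\frac{m+2}{2})}\int_0^\infty\xi^me^{-\xi(1+\tau+|v|^2)}\,d\xi.
\]
Integration against $dv$ and $\tau^\gamma d\tau$ produces the factors $(\pi/\xi)^n$ and $\Gamma(1+\gamma)\xi^{-1-\gamma}$. The remaining integral is $\int_0^\infty\xi^{\kappa-1}e^{-\xi}\,d\xi=\Gamma(\kappa)$.
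\end{proof}

\section{Proof of Theorem \ref{thm:positive}}

\subsection{The upper estimate}

Let $Q(z,w)$ be the kernel of $T_\alpha$, and read $1/q=0$ if $p=1$. Since $1+\alpha>1/p$, Lemma \ref{lem:modulus} applies with $(\gamma,\kappa)=(\alpha-\frac1p,\frac1p)$ and, after exchanging $z$ and $w$, with $(\gamma,\kappa)=(-\frac1q,\alpha+\frac1q)$. It gives
\begin{equation}\label{eqn:schur}
\int_{\calU^n}Q(z,w)\Bigl(\frac st\Bigr)^{1/p}dV(w)=M=\int_{\calU^n}Q(z,w)\Bigl(\frac ts\Bigr)^{1/q}dV(z).
\end{equation}
By the first identity, $M^{-1}Q(z,w)(s/t)^{1/p}\,dV(w)$ is a probability measure. Jensen's inequality for the function $(t/s)^{1/p}|f(w)|$ yields
\[
(T_\alpha|f|)(z)^p\leq M^{p-1}\int_{\calU^n}Q(z,w)\Bigl(\frac ts\Bigr)^{1/q}|f(w)|^p\,dV(w).
\]
Integrating in $z$ and using the second identity, we obtain $\|T_\alpha f\|_p\leq M\|f\|_p$.

\subsection{The lower estimate}

For $0<\delta<1$ let
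\[
E_\delta:=\{w:|w'|<1,\ |y|<1,\ \delta<t<1\},\qquad g_\delta(w):=t^{-1/p}\chi_{E_\delta}(w).
\]
Writing $s=\delta^\sigma$, we parametrize the points $z\in E_\delta$ by the fixed set
\[
\Omega:=\{(z',x,\sigma):|z'|<1,\ |x|<1,\ 0<\sigma<1\}.
\]
As $s^{-1}dV(z)=\log(1/\delta)\,dz'\,dx\,d\sigma$, we have
\begin{equation}\label{eqn:average}
\|T_\alpha\|_{p\to p}^p\geq\frac{\|T_\alpha g_\delta\|_p^p}{\|g_\delta\|_p^p}
\geq\frac1{|\Omega|}\int_\Omega\bigl(s^{1/p}(T_\alpha g_\delta)(z)\bigr)^p\,dz'\,dx\,d\sigma.
\end{equation}
By \eqref{eqn:scaled},
\[
s^{1/p}(T_\alpha g_\delta)(z)=\frac{2^{N+\alpha}(n+1)!}{4\pi^{n+1}}
\iiint\frac{\tau^{\alpha-1/p}\,\chi_{E_\delta}(w)}{\bigl|1+\tau+|v|^2+i\eta\bigr|^{N+\alpha}}\,dv\,d\eta\,d\tau,
\]
with $w$ given by \eqref{eqn:subst}. Without the factor $\chi_{E_\delta}(w)$ the right side equals $M$, by \eqref{eqn:schur}.

Fix $(z',x,\sigma)\in\Omega$ and $(v,\eta,\tau)$, and let $\delta\to0$. Then $(w',y)\to(z',x)$, and $t=\delta^\sigma\tau$ eventually lies in $(\delta,1)$, so $\chi_{E_\delta}(w)\to1$. By dominated convergence, $s^{1/p}(T_\alpha g_\delta)(z)\to M$ at each point of $\Omega$. Fatou's lemma in \eqref{eqn:average} now gives $\|T_\alpha\|_{p\to p}\geq M$. \qed

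\section{Proof of Theorem \ref{thm:bergman}}

Since $|P_{\calU^n}f|\leq T_0|f|$ and $\Gamma(\frac1p)\Gamma(1-\frac1p)=\pi/\sin\frac\pi p$, the upper bound follows from Section 4.1.

For the lower bound, take $a=N/p$ and $b=N/q$, so that $a+b=N$. Write $\zeta=-iz_{n+1}$ and $re^{i\theta}=-iw_{n+1}$, so that $\RePt\zeta>0$ and $|\theta|<\pi/2$. The function
\[
f_R(w):=r^{-a}e^{-ib\theta}\chi_{(1,R)}(r)
\]
is bounded and has bounded support in $\calU^n$.

When $w_{n+1}$ is fixed, $w'$ ranges over the ball $|w'|^2<r\cos\theta$, of volume $(\pi r\cos\theta)^n/n!$. Hence, for a constant $c_n>0$,
\begin{equation}\label{eqn:log}
\int_{\calU^n\cap\{R_1<|w_{n+1}|<R_2\}}\frac{dV(w)}{|w_{n+1}|^N}=c_n\log\frac{R_2}{R_1},\qquad 0<R_1<R_2.
\end{equation}
On that ball, $\rho(z,w)^{-N}$ is antiholomorphic in $w'$, and it is bounded by \eqref{eqn:rho}. Its mean is therefore its value at $w'=0$, which is $2^N(\zeta+re^{-i\theta})^{-N}$. Integrating first in $w'$, and then against $r\,dr\,d\theta$, we find
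\begin{align*}
(P_{\calU^n}f_R)(z)&=\frac{2^n(n+1)}{\pi}\int_{-\pi/2}^{\pi/2}\int_1^R
\frac{r^{-a}e^{-ib\theta}\,(r\cos\theta)^n}{(\zeta+re^{-i\theta})^N}\,r\,dr\,d\theta\\
&=\int_{-\pi/2}^{\pi/2}I_R(\zeta,\theta)\,\frac{2^n(n+1)}{\pi}\cos^n\theta\,d\theta.
\end{align*}
By \eqref{eqn:wallis}, the positive weight in the last integral has total mass $\Gamma(N)/\Gamma^2(N/2)$.

Let $0<\epsilon<\EB(a,b)$, choose $L$ as in Lemma \ref{lem:ray}, and take $R>L^2$. Averaging the estimate of the lemma in $\theta$ gives
\[
|(P_{\calU^n}f_R)(z)|\geq\frac{\Gamma(N)}{\Gamma^2(N/2)}\,\bigl(\EB(a,b)-\epsilon\bigr)\,|z_{n+1}|^{-N/p}
\qquad\text{for } L<|z_{n+1}|<R/L.
\]
Applying \eqref{eqn:log} to this region and to the support of $f_R$, we obtain
\[
\frac{\|P_{\calU^n}f_R\|_p}{\|f_R\|_p}\geq
\frac{\Gamma(N)}{\Gamma^2(N/2)}\,\bigl(\EB(a,b)-\epsilon\bigr)\left(\frac{\log(R/L^2)}{\log R}\right)^{1/p}.
\]
Let $R\to\infty$ and then $\epsilon\to0$. Since $\Gamma(N)\EB(a,b)=\Gamma(N/p)\Gamma(N/q)$ by \eqref{eqn:beta}, this is the lower bound in \eqref{eqn:main}. \qed

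\section{Proofs of Theorems \ref{thm:szego} and \ref{thm:compare}}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Write $z=(z_1,\tilde z)$ and, as in \cite{Liu17}, extend a function $f$ on $\calU^{n-1}$ by $(\mathfrak Ef)(z):=f(\tilde z)$. Apart from the null set $\{u_1=0\}$, the boundary $b\calU^n$ consists of the points
\[
u=(\sqrt t\,e^{i\phi},\tilde u),\qquad \tilde u\in\calU^{n-1},\quad t=\rho(\tilde u,\tilde u),\quad 0\leq\phi<2\pi.
\]
Area measure in $u_1$ is $\frac12\,dt\,d\phi$, so $d\beta(u)=\frac12\,d\phi\,dV(\tilde u)$. For $h\geq0$ it follows that
\[
\int_{b\calU^n}|(\mathfrak Ef)(u+h\bfi)|^p\,d\beta(u)=\pi\int_{\{t>h\}}|f(\tilde u)|^p\,dV(\tilde u).
\]
Thus $\mathfrak Ef$ has norm $\pi^{1/p}\|f\|_p$ in $L^p(b\calU^n)$, and also in $H^p$ if $f$ is holomorphic.

For $z\in\calU^n$, the kernel $S_{\calU^n}(z,(u_1,\tilde u))$ is antiholomorphic in $u_1$ near the closed disk $|u_1|^2\leq t$, by \eqref{eqn:rho}. Its mean in $\phi$ is therefore
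\[
S_{\calU^n}(z,(0,\tilde u))=\pi^{-1}K_{\calU^{n-1}}(\tilde z,\tilde u).
\]
Hence $C_{\calU^n}\mathfrak Ef=\mathfrak EP_{\calU^{n-1}}f$ for every bounded $f$ of compact support. Such functions are dense in $L^p(\calU^{n-1})$, and taking norms proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
For $n\geq1$, combine Theorems \ref{thm:bergman} and \ref{thm:compare}. For $n=0$, take $a=1/p$ and $b=1/q$. For real $u\neq0$, write $-iu=re^{i\theta}$ with $\theta=\pm\pi/2$, and set $f_R(u)=r^{-a}e^{-ib\theta}\chi_{(1,R)}(r)$. Then $\|f_R\|_{L^p(\bbR)}^p=2\log R$ and
\[
(C_{\calU^0}f_R)(z)=\frac1{2\pi}\bigl(I_R(-iz,\tfrac\pi2)+I_R(-iz,-\tfrac\pi2)\bigr).
\]
Let $0<\epsilon<\EB(a,b)$. By Lemma \ref{lem:ray}, this function has modulus at least $\pi^{-1}(\EB(a,b)-\epsilon)|z|^{-1/p}$ for $L<|z|<R/L$. Integrating over $\ImPt z=h$ and letting $h\to0$, we get, for $R>L^2$,
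\[
\|C_{\calU^0}f_R\|_{H^p}^p\geq\pi^{-p}\bigl(\EB(a,b)-\epsilon\bigr)^p\cdot2\log(R/L^2).
\]
Divide by $2\log R$, and let $R\to\infty$ and then $\epsilon\to0$. The resulting lower bound for the norm is $\pi^{-1}\EB(a,b)=\Gamma(\frac1p)\Gamma(\frac1q)/\Gamma^2(\frac12)$.
\end{proof}

\end{document}
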